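\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\renewcommand{\b}[1]{{\boldsymbol{#1}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\WRT}{WRT}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\setlist[enumerate]{leftmargin=*,font=\upshape,label=\alph*)}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Plumbed $3$-manifolds of arbitrary signature]{Higher depth quantum modular forms and plumbed $3$-manifolds of arbitrary signature}
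\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formula of Gukov, Pei, Putrov, and Vafa for the series $\widehat Z_{\b a}(q)$ of a plumbed $3$-manifold requires a definiteness assumption. We construct explicit series $\widehat Z_{\b a}(q)$ for every plumbing tree with invertible matrix, whatever its signature. They converge in the unit disc, are integral up to a power of two, are built from quantum modular forms, and satisfy the conjectured radial limit formula for the WRT invariant at every level. We also prove that the WRT invariant of every unimodular plumbing tree with $r$ nodes is a quantum modular form of depth at most $r$ on $\Q$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Zagier's {\it quantum modular forms} \cite{Za} are functions on $\Q$ whose failure to be modular is much more regular than the functions themselves. One of the first examples came from topology. Lawrence and Zagier \cite{LZ} showed that the Witten--Reshetikhin--Turaev (WRT) invariants of the Poincar\'e sphere are the radial limits of a false theta function. In the {\it higher depth} theory of Bringmann, Kaszian, and Milas \cite{BKM}, the error of modularity may involve quantum modular forms of smaller depth.

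Gukov, Pei, Putrov, and Vafa \cite{GPPV} predicted a similar picture for general $3$-manifolds. Let $T$ be a tree with $N$ vertices, of degrees $\delta_v$. Vertices of degree at least three are called {\it nodes}, and $r$ denotes their number. A {\it plumbing matrix} for $T$ is a symmetric integral matrix $M$ whose off-diagonal entries are $-1$ on the edges and $0$ elsewhere. As in \cite{BMM}, we let $M_3$ be the plumbed manifold with linking matrix $-M$. We always assume $\det M\ne0$. The manifolds obtained in this way are exactly the graph manifolds which are rational homology spheres. For positive definite $M$, the {\it homological blocks} are ($q:=e(\tau)$, $e(\tau):=e^{2\pi i\tau}$)
\begin{equation}\label{classical}
\widehat Z_{\b a}(q)=q^{\frac{\tr M-3N}{4}}\sum_{\b\ell\in\b a+2M\Z^N}c^{\b 0}(\b\ell)\,q^{\frac14\b\ell^TM^{-1}\b\ell},\qquad \b a\in\left(\b\delta+2\Z^N\right)/2M\Z^N.
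\end{equation}
Here the $c^{\b0}(\b\ell)$ are the principal value Fourier coefficients of $\prod_v(w_v-w_v^{-1})^{2-\delta_v}$.

There are two main conjectures. The first \cite{GPPV,GM} predicts that every rational homology sphere has convergent series $\widehat Z_{\b a}(q)\in2^{-c}q^{\Delta_{\b a}}\Z[[q]]$ which recover the WRT invariants. For plumbed manifolds it reads
\begin{equation}\label{conj}
\WRT\left(\tfrac1k\right)=\lim_{\tau\to\frac1k}\frac{|\det M|^{-\frac12}}{2\big(q^{\frac12}-q^{-\frac12}\big)}\sum_{\b a}\ \sum_{\b u\in\Z^N/M\Z^N}e\left(k\,\b u^TM^{-1}\b u+\b u^TM^{-1}\b a\right)\widehat Z_{\b a}(q)
\end{equation}
for all $k\ge2$. Here $\WRT(x)$ is the ${\rm SU}(2)$ invariant of $M_3$ at $q=e(x)$, and all limits are vertical. The second conjecture, due to Gukov, says that these functions are quantum modular. Bringmann, Mahlburg, and Milas \cite{BMM} obtained depth two for the $39$ positive definite unimodular ${\tt H}$-graphs and conjectured depth $r$ for a tree with $r$ nodes.

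For definite $M$ much is now known. After work on Seifert manifolds \cite{AM,FIMT,Hi} and on ${\tt H}$-graphs \cite{MM}, Murakami proved \eqref{conj} in \cite{Mu1} and found the modular transformations of \eqref{classical} in \cite{Mu3}. The weakly definite plumbings of \cite{GM} give no further manifolds \cite{Po}.

For general $M$ the sum \eqref{classical} diverges, and it has been an open problem to find a substitute. Mock theta functions were proposed for certain reversed Seifert manifolds in \cite{CCFGH}. They were related to indefinite theta functions in examples by Cheng, Ferrari, and Sgroi \cite{CFS} and by Park \cite{Pa}; see \cite{CDS,Ja} for recent approaches through resurgence. Murakami \cite{Mu2} treated some indefinite ${\tt H}$-graphs.

In this paper we treat all trees and all signatures. Our first result concerns a general class of partial theta functions. A {\it cone series of rank $d$} is a sum
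\begin{equation}\label{cone}
\sum_{\b n\in\N_0^d}p(\b n)\,e\big(\tau P(\b n)+s\,\b\omega\cdot\b n\big).
\end{equation}
Here $p$ is a polynomial, $P$ is a rational polynomial of degree at most two, and the entries of $\b\omega\in\R_{>0}^d$ are linearly independent over $\Q$. For $\tau\in\Q$ the sum converges if $\im s>0$ and is meromorphic in $s$. We call its Laurent coefficients at $s=0$ {\it cone functions on $\Q$}. If the quadratic part of $P$ is positive on $\R_{\ge0}^d\setminus\{\b0\}$, then the Taylor coefficients for $\tau$ in the upper half-plane $\HH$ are {\it cone functions on $\HH$}. In both cases the quadratic part may be indefinite or degenerate. We use the vector-valued notion of depth given in Definition \ref{def}, and write $\mathcal K:=\bigcup_{n\ge1}\C(q^{1/n})$.

\begin{theorem}\label{T1}
Every cone function of rank $d$, on $\Q$ or on $\HH$, is a $\mathcal K$-linear combination of quantum modular forms of depth at most $d$.
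\end{theorem}

From this we obtain the depth bound predicted in \cite{BMM} for all plumbed integral homology spheres.

\begin{theorem}\label{T2}
Let $M$ be a unimodular plumbing matrix of any signature, for a tree with $r\ge1$ nodes. Then, for some $c_M\in\Q$, the function $q^{c_M}(q^{\frac12}-q^{-\frac12})\WRT(x)$, where $q=e(x)$, is a quantum modular form of depth at most $r$ on $\Q$.
\end{theorem}

Our main result supplies the missing $q$-series. The constants $\kappa_{\b a}(x)$ in its statement are the normalized Gauss sums \eqref{kappa}, and they equal $1$ if $M$ is unimodular.

\begin{theorem}\label{T3}
Let $M$ be any plumbing matrix with $\det M\neq0$. The series $\widehat Z_{\b a}(q)$ defined in \eqref{Zhat} lie in $2^{-c}q^{\Delta_{\b a}}\Z[[q]]$ for some $c\in\N$ and $\Delta_{\b a}\in\Q$, converge for $0<|q|<1$, and have the following properties.
\begin{enumerate}
\item Formula \eqref{conj} holds for every $k\ge2$. More generally, let $x=\frac hk$ be reduced with $h$ odd and $k\ge 2$. Unless $8\mid k$ and $h\equiv\pm3\pmod 8$, we have
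\[
2\left(e\left(\tfrac x2\right)-e\left(-\tfrac x2\right)\right)\WRT(x)=\lim_{\tau\to x}\sum_{\b a}\kappa_{\b a}(x)\widehat Z_{\b a}(q).
\]
\item Each $\widehat Z_{\b a}$ is a $\mathcal K$-linear combination of quantum modular forms on $\HH$ of depth at most $N+r$.
\item If $M$ is positive definite, then the parameters $m_v$ of the construction may be taken to be zero, and $\widehat Z_{\b a}$ is then the series \eqref{classical}.
\end{enumerate}
\end{theorem}

At the roots of unity excluded in a), the limit formula holds for the simpler series $Z_{1,\b a}$ of \eqref{Znu}. Theorem \ref{T3} is an existence statement. The series depend on a root of $T$ and on auxiliary integers $m_v$, although their asymptotic expansions in a) are independent of the $m_v$ to all orders. We do not show that the series are invariant under Neumann moves, and we do not identify them with the BPS indices of \cite{GPPV}.

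Let us describe the idea. As in \cite{CFS,Pa}, we multiply the divergent sum by a theta function, keep only a union of cones, and divide by the theta function again. In general the walls of these cones change the radial limits. We choose the walls from an orthogonal basis adapted to the tree. Then every branch contributes a zero exactly where its node has a pole, and the walls contribute nothing. Each theta function serves only some of the roots of unity. We therefore join two such series using a modular function for $\Gamma_1(8)$ which is finite at all the cusps $\frac1k$.

Section 2 collects facts on theta functions, quantum modular forms, and plumbing trees. In Section 3 we prove a transformation law for cone series and deduce Theorem \ref{T1}. In Section 4 we construct the $q$-series and find their radial limits. Theorems \ref{T2} and \ref{T3} are proved in Section 5, and the appendix gives two examples.

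\section{Preliminaries}

\subsection{Theta functions and Gauss sums}
Let $\vartheta(q):=\sum_{n\in\Z}q^{n^2}$. For reduced $x=\frac hk$ and $\nu\in\{1,2\}$ put $\gamma_\nu:=\frac1k\sum_{n\bmod k}e(\nu xn^2)$. We write $O(t^\infty)$ for a quantity which is $O(t^J)$ for every $J$ as $t\to0^+$. If $\chi$ is periodic with mean value $\mu$ and $F$ is a polynomial, then Poisson summation gives
\begin{equation}\label{poisson}
\sum_{j\in\Z}\chi(j)F(j)e^{-\nu tj^2}=\mu\int_\R F(y)e^{-\nu ty^2}dy+O(t^\infty).
\end{equation}
In particular, for $q=e(x)e^{-t}$,
\begin{equation}\label{thetaas}
\vartheta(q^\nu)=\gamma_\nu\sqrt{\tfrac{\pi}{\nu t}}+O(t^\infty).
\end{equation}

\begin{lemma}\label{L:theta}
\begin{enumerate}
\item The functions $\vartheta(q)$ and $\vartheta(q)+\vartheta(q^2)$ have no zeros in $|q|<1$.
\item We have $\gamma_1+\gamma_2/\sqrt2=0$ if and only if $8\mid k$ and $h\equiv\pm3\pmod8$. In that case $\gamma_1\ne0$.
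\end{enumerate}
\end{lemma}

\begin{proof}
a) We have
\[
\vartheta(q)^2-\vartheta\left(q^2\right)^2=\sum_{m+n\text{ odd}}q^{m^2+n^2}=\Big(\sum_{n\text{ odd}}q^{\frac{n^2}2}\Big)^2.
\]
By the Jacobi triple product, neither this function nor $\vartheta$ vanishes for $0<|q|<1$. The point $q=0$ is clear.

b) We use the evaluation of quadratic Gauss sums \cite[Section 1.5]{BEW}. If $k$ is odd, then $|\gamma_1|=|\gamma_2|\ne0$. If $k\equiv2\pmod4$, then $\gamma_1=0\ne\gamma_2$. If $k\equiv4\pmod 8$, then $\gamma_2=0\ne\gamma_1$. If $8\mid k$, then $\gamma_2/\sqrt2=(-1)^{(h^2-1)/8}\gamma_1\ne0$.
\end{proof}

\subsection{Quantum modular forms of higher depth}
Nodes of degree larger than three lead to sums of forms of different weights. We therefore use a vector-valued version of the definition in \cite{BKM,BMM} which allows mixed weights. On $\HH$ it describes holomorphic quantum modular forms in the spirit of \cite{GZ}. Let $\mathcal M_+$ and $\mathcal M_-$ be the fields of meromorphic functions on $\C\setminus\R_{\le0}$ and $\C\setminus\R_{\ge0}$, respectively.

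\begin{definition}\label{def}
Consider either functions on $\Q$ or holomorphic functions on $\HH$, and put $\mathcal Q^{-1}:=0$. A function is a {\it quantum modular form of depth at most $d$} if it lies in a finite-dimensional space $\mathcal V$ which is stable under $\tau\mapsto\tau+1$ and satisfies
\[
g\left(-\tfrac1\tau\right)\in\C\left[(\pm\tau)^{\frac12},(\pm\tau)^{-\frac12}\right]\mathcal V+\mathcal M_\pm\,\mathcal Q^{d-1}
\]
for all $g\in\mathcal V$ and both signs. The space of these forms is denoted by $\mathcal Q^d$.
\end{definition}

Products of spaces denote finite sums of products. On $\Q$ the condition with sign $\pm$ refers to $\pm\tau>0$. There, identities with meromorphic coefficients are understood to hold outside a set having no accumulation point in $\R\setminus\{0\}$.

Clearly $\mathcal Q^{d-1}\subset\mathcal Q^d$. On $\HH$, the space $\mathcal Q^d$ is stable under multiplication by any weakly holomorphic modular form of weight in $\frac12\Z$ for a congruence subgroup. To see this, multiply $\mathcal V$ by the finite-dimensional span of the translates of that form and use induction on $d$.

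\subsection{WRT invariants of plumbed manifolds}
Put
\[
G_v(w):=\left(w-w^{-1}\right)^{2-\delta_v}.
\]
Let $c^{1}_v(\ell)$ and $c_v^{-1}(\ell)$ be the coefficients of $w^\ell$ in the expansions of $G_v$ in $|w|<1$ and $|w|>1$, respectively, and let $c^0_v$ be their average. For $\b\varepsilon\in\{0,\pm1\}^N$ put $c^{\b\varepsilon}(\b\ell):=\prod_vc_v^{\varepsilon_v}(\ell_v)$. This vanishes unless $\b\ell\equiv\b\delta\pmod2$. For a node, the non-zero values of $c_v^{\pm1}$ are
\begin{equation}\label{coeff}
c_v^{1}(\delta_v-2+2n)=(-1)^{\delta_v}c_v^{-1}(-\delta_v+2-2n)=(-1)^{\delta_v}\binom{n+\delta_v-3}{\delta_v-3},\qquad n\in\N_0.
\end{equation}
For any other vertex, $c_v^\varepsilon$ is independent of $\varepsilon$ and supported in $|\ell|\le2$.

Let $x=\frac hk$ be reduced with $h$ odd, and put $\xi:=e(\frac x4)$. Let $N_\pm$ be the numbers of positive and negative eigenvalues of $M$, and let $\sigma:=N_+-N_-$. Define
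\[
g_\pm:=\sum_{n\bmod 2k}\xi^{\mp n^2},\qquad g_M:=g_+^{N_+}g_-^{N_-}\neq0,\qquad \Sigma(x):=\sum_{\substack{\b n\bmod 2k\\ k\nmid n_v\text{ for all }v}}\xi^{-\b n^TM\b n}\prod_vG_v\left(\xi^{2n_v}\right).
\]
With the normalization $\WRT=1$ for $S^3$, the surgery formula of \cite{RT} takes the form
\begin{equation}\label{wrt}
2\left(\xi^2-\xi^{-2}\right)\WRT(x)=(-1)^{N_-}\xi^{\tr M-3\sigma}g_M^{-1}\,\Sigma(x);
\end{equation}
compare \cite[Appendix A]{GPPV}. Indeed, with $[n]:=\frac{\xi^{2n}-\xi^{-2n}}{\xi^2-\xi^{-2}}$, the unnormalized invariant is
\[
\sum_{1\le n_v<k}\ \prod_v\xi^{-M_{vv}(n_v^2-1)}[n_v]^{2-\delta_v}\prod_{\text{edges }vw}[n_vn_w]=\frac{\xi^{\tr M}\,\Sigma(x)}{2(\xi^2-\xi^{-2})^{N+1}},
\]
by the symmetries $n_v\mapsto-n_v$. For $M=(\pm1)$ this equals $\pm\xi^{\pm3}g_\pm/(\xi^2-\xi^{-2})$, and one divides by $N_\pm$ copies of that number. For $k=1$ we read both sides of \eqref{wrt} as zero.

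Define $\kappa_{\b\ell}(x)$ for $\b\ell\in\Z^N$ by
\begin{equation}\label{kappa}
\kappa_{\b\ell}(x)\,e\left(\tfrac x4\b\ell^TM^{-1}\b\ell\right)=g_M^{-1}\sum_{\b n\bmod2k}\xi^{-\b n^TM\b n+2\b n\cdot\b\ell}.
\end{equation}
Shifting $\b n$ shows that $\kappa_{\b\ell}$ depends only on $\b\ell$ modulo $2M\Z^N$. The reciprocity law for Gauss sums (see \cite[Appendix A]{GPPV}) gives
\begin{equation}\label{recip}
\kappa_{\b a}\left(\tfrac1k\right)=|\det M|^{-\frac12}\sum_{\b u\in\Z^N/M\Z^N}e\left(k\,\b u^TM^{-1}\b u+\b u^TM^{-1}\b a\right).
\end{equation}
If $M$ is unimodular, then $\kappa_{\b a}(\frac1k)=1$, and so $\kappa_{\b a}(x)=1$ by Galois conjugation.

\subsection{A basis adapted to the tree}\label{S:basis}
The following is a form of the diagonalization of trees in \cite{EN}. Fix a root $o$. Let $T_v$ consist of $v$ and its descendants, and let $M_U$ be the principal submatrix of $M$ on a set $U$. Call $v$ {\it regular} if $\det M_{T_v}\ne0$, and {\it singular} otherwise. The root is regular.

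Let $U_v$ be the union of the $T_w$ over the regular children $w$ of $v$. There is a unique vector $\b\lambda_v\in\b e_v+\Q^{U_v}$ such that $M\b\lambda_v$ vanishes on $U_v$. By construction,
\begin{equation}\label{support}
M\b\lambda_v\text{ is supported on $v$, its parent, and its singular children.}
\end{equation}
Let $L$ be the matrix with columns $\b\lambda_v$, and put $D:=L^TML$.

\begin{lemma}\label{L:blocks}
A singular vertex has no singular child, and a regular vertex has at most one. Hence the vertices are partitioned into {\it blocks}, each consisting of a regular vertex and its singular child, if there is one. The matrix $D$ is block diagonal.
\end{lemma}

\begin{proof}
By \eqref{support}, an off-diagonal entry $D_{vw}$ is $-1$ if one of $v,w$ is a singular child of the other, and is $0$ otherwise. Since $L$ is unipotent and $\b\lambda_v$ is supported in $T_v$, we have $\det M_{T_v}=\det D_{T_v}$.

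We argue from the leaves, proving at the same time that $D_{ww}=0$ for singular $w$. If $v$ had two singular children, then their rows in $D$ would be equal, contradicting $\det M\ne0$. So $D_{T_v}$ is the direct sum of invertible matrices $D_{T_w}$, with $w$ regular, and one further summand. If $v$ has a singular child, that summand is $\left(\begin{smallmatrix}*&-1\\-1&0\end{smallmatrix}\right)$, and $v$ is regular. Otherwise it is $(D_{vv})$, and $v$ is singular exactly if $D_{vv}=0$.
\end{proof}

Let $v$ be regular, and let $\varrho_w$ be the entries of $M_{T_v}^{-1}\b e_v$. Suppose that $v$ has parent $p$ and that $\b z=L\b u$. Then
\begin{equation}\label{markov}
z_w=u_w+\varrho_wz_p\qquad\text{for $w$ in the block of $v$}.
\end{equation}
Indeed, if $w'\notin T_v$, then $M\b\lambda_{w'}$ vanishes on $T_v$ by \eqref{support}. Hence $\b\lambda_{w'}$ restricts on $T_v$ to its $p$-th entry times $M_{T_v}^{-1}\b e_v$. If $w'\in T_v\setminus\{w\}$, then $\b\lambda_{w'}$ vanishes at $w$. For $v=o$, formula \eqref{markov} holds with $z_p:=0$.

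\section{A general transformation law}

In this section $S$ is a symmetric integral $d\times d$ matrix with even diagonal, of any rank and signature, and $Q(\b n):=\frac12\b n^TS\b n$. If $\det S\ne0$, we put $Q^*(\b z):=\frac12\b z^TS^{-1}\b z$. For $I\subset[d]:=\{1,\dots,d\}$ define
\[
\Psi_I(\b z;\tau):=\sum_{\b n\in\N_0^I}e\big(\tau Q(\b n)+\b n\cdot\b z\big),\qquad\Psi:=\Psi_{[d]},
\]
where $n_l=0$ for $l\notin I$. For real $\tau$ this converges if all $\im z_l>0$.

\begin{proposition}\label{P:law}
There are integers $c_{I,\b\mu}$ ($I\subset[d]$, $\b\mu\in\Z^d$), almost all zero, and meromorphic functions $H_I$ on $\C^d\times(\C\setminus\R_{\le0})$ such that, for $x>0$,
\begin{equation}\label{law}
\Psi\left(\tfrac{\b z}x;-\tfrac1x\right)=\sum_{I,\b\mu}c_{I,\b\mu}\,H_I(\b z+x\b\mu;x)\,\Psi_I(\b z+x\b\mu;x).
\end{equation}
The poles of $H_I(\b z;x)$ lie on hyperplanes $\b v\cdot\b z\in\Z+\Z x$ with $\b v\in\Z^d\setminus\{\b0\}$. If $\det S\ne0$, then $H_{[d]}(\b z;x)$ is a constant multiple of $x^{\frac d2}e(Q^*(\b z)/x)$.
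\end{proposition}

The $H_I$ are multiple Mordell integrals, which in general diverge. We first define them by continuation with difference equations, following the idea of Bernstein \cite{Be}.

Let $\re b>0$. Call $F$ {\it elementary} if $F(\b w)=p(\b w)\prod_lR_l(e(bw_l))$ with $p$ a polynomial and the $R_l$ rational. Consider
\[
\mathcal I(F;\b u):=\int_{\b\eta+i\R^d}F(\b w)\,e\big(-Q(\b w)-\b u\cdot\b w\big)\,d\b w,
\]
where $\b\eta\in\R^d$ and the contour avoids the poles. Suppose that $R_l(Y)$ has order of magnitude $|Y|^{a_l}$ at $0$ and $|Y|^{a'_l}$ at $\infty$. Then the integral converges absolutely in the possibly empty tube
\begin{equation}\label{tube}
a_l'\re b<(S\b\eta+\re\b u)_l<a_l\re b\qquad(l\in[d]).
\end{equation}

\begin{lemma}\label{L:reg}
To each finite sum $F$ of elementary functions one can attach a meromorphic function $\mathcal I^*(F;\b u)$ on $\C^d$ with the following properties.
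\begin{enumerate}
\item It is linear in $F$, and for elementary $F$ it equals $\mathcal I(F;\b u)$ on \eqref{tube}. Multiplying $F$ by $e(bw_l)$ replaces $\b u$ by $\b u-b\b e_l$. Translations of $\b w$, and the residue theorem for moving one line of integration, apply as for convergent integrals.
\item If the $R_l$ have poles only at $0,1,\infty$ and $0<\eta_l<\re\frac1b$, then $\mathcal I^*$ is meromorphic in $(\b u,b)$. Its poles lie on sets $b\,\b v\cdot\b u\in\Z+\Z b^2$ with $\b v\in\Z^d\setminus\{\b0\}$.
\item If $\det S\neq0$, then $\mathcal I^*(1;\b u)$ equals $e(Q^*(\b u))$ times a constant depending only on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. First let $F$ be elementary with all $a_l-a_l'$ large. We show that $\mathcal I(F;\b u)$ continues meromorphically. By differentiating in $\b u$ we may assume that $p=1$.

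For $\b v\in\Z^d$, the function $F$ is invariant under $\b w\mapsto\b w+\b v/b$. Moving the lines of integration one at a time gives
\begin{equation}\label{diffeq}
\mathcal I(F;\b u)-e\left(-\tfrac{Q(\b v)}{b^2}-\tfrac{\b v\cdot\b u}b\right)\mathcal I\left(F;\b u+\tfrac{S\b v}b\right)=E_{\b v}(\b u).
\end{equation}
This holds on the tube \eqref{tube}, shrunk by an amount depending only on $S,\b v,b$. The function $E_{\b v}$ is a finite sum of residues. These are $(d-1)$-dimensional integrals of the same type with entire coefficients, so $E_{\b v}$ is meromorphic on $\C^d$.

If $\det S=0$, choose $\b v\ne\b0$ with $S\b v=\b0$. Then $\mathcal I=E_{\b v}/(1-e(-\b v\cdot\b u/b))$. If $\det S\ne0$, then the real parts of the steps $S\b e_l/b$ form a basis of $\R^d$. The base of the tube contains a parallelepiped with edges three times these vectors. Equation \eqref{diffeq} for $\b v=\b e_1,\dots,\b e_d$ now continues $\mathcal I$ in one direction after another, and the remaining equations persist by the identity theorem.

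For general $F$, choose polynomials $\Pi_l$ of large degree with $\Pi_l(0)\ne0$, such that
\[
\Pi(\b w):=\prod_l\Pi_l(e(bw_l))=\sum_{\b m}\pi_{\b m}e(b\,\b m\cdot\b w)
\]
has no zero on the contour. Define $\mathcal I^*(F;\b u):=\sum_{\b m}\pi_{\b m}\mathcal I(F/\Pi;\b u-b\b m)$, using the continuation just obtained. Each $e(b\,\b m\cdot\b w)/\Pi$ is bounded on the contour, so $\mathcal I^*=\mathcal I$ on \eqref{tube}. Applied to $F/\Pi$, this shows that $\Pi$ and $\Pi\Pi'$ give the same result. Hence $\mathcal I^*$ is independent of $\Pi$. The rules in a) hold for $F/\Pi$ on a non-empty tube. They follow for $F$ by continuation and linearity, the residues at the zeros of $\Pi$ cancelling in the sum.

For b), take $\Pi_l(Y)=(1-Y)^K$. All steps above are locally uniform in $b$. The only denominators are the functions $1-e(-\b v\cdot\b u/b)$, and $\b u$ is only shifted by elements of $b\Z^d+b^{-1}\Z^d$.

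For c), write $1=\prod_l\big(\frac1{1-e(bw_l)}+\frac1{1-e(-bw_l)}\big)$ and expand. Each of the $2^d$ terms is bounded on the contour, and its integral converges on a tube over an orthant with edge $\re\b u=-S\b\eta$. The boundary values on this edge are Fourier transforms of tempered distributions. Their sum is the Fourier transform of the Gaussian, which has the stated form. A meromorphic function is determined by its values on an open part of the edge.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:law}]
For $x>0$ and $0<\epsilon<\frac1x$ put
\[
H_I(\b z;x):=x^d\int_{(\epsilon+i\R)^d}\frac{e(-xQ(\b y)-\b y\cdot\b z)}{\prod_{l\notin I}(1-e(-xy_l))}\,d\b y.
\]
All integrals in this proof are understood in the sense of Lemma \ref{L:reg}, with $b=\sqrt x$ and $\b w=b\b y$. That lemma gives the stated properties of $H_I$. The integers $c_{I,\b\mu}$ will not depend on $x$. By continuity it therefore suffices to prove \eqref{law} for rational $x$ and generic $\b z$ with all $\im z_l>0$. We take $\epsilon$ irrational.

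For $(\b n,\b y)\in\Z^d\times\C^d$ and $K\subset[d]$ define
\begin{gather*}
W:=e\big(xQ(\b n)-xQ(\b y)+(\b n-\b y)\cdot\b z\big),\qquad Y_l:=e(x(n_l-y_l)),\\
E_K:=W\prod_{l\in K}\frac{\mathbf 1_{n_l=0}}{1-Y_l}\prod_{l\notin K}\mathbf 1_{n_l\ge0}.
\end{gather*}
Let $\mathcal T_j$ be the shift $(\b n,\b y)\mapsto(\b n-\b e_j,\b y-\b e_j)$. It fixes every $Y_l$, and
\begin{equation}\label{shift}
\mathcal T_jE_K=\b Y^{-S\b e_j}\left(E_K-(1-Y_j)E_{K\cup\{j\}}\right)\qquad(j\notin K).
\end{equation}

We begin with an algebraic construction, a variant of the Bezoutian. Let $\mathcal R_J$ be the free $\Z[Y_1^{\pm1},\dots,Y_d^{\pm1}]$-module on the symbols $E_K$ with $K\subset J$. For $j\notin J$, formula \eqref{shift} defines linear maps $\mathcal T_j:\mathcal R_J\to\mathcal R_{J\cup\{j\}}$, and these commute with each other. Take anticommuting variables $\alpha_j,\beta_j$. On $\bigoplus_{J,J'}\mathcal R_J\,\alpha_J\beta_{J'}$ we have the anticommuting differentials
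\[
\partial':=\sum_j(1-\mathcal T_j)\alpha_j,\qquad\partial'':=\sum_j(1-Y_j)\beta_j.
\]
The second is the Koszul differential of a regular sequence. It is exact in $\beta$-degree less than $d$. In degree $d$ its image consists of the elements vanishing at $\b Y=\b1$.

Put $\Omega_0:=E_\emptyset\beta_1\cdots\beta_d$. By \eqref{shift}, $\partial'\Omega_0$ vanishes at $\b Y=\b1$. Hence we can successively solve $\partial''\Omega_j=-\partial'\Omega_{j-1}$, with $\Omega_j$ of bidegree $(j,d-j)$. Let $f_j\in\mathcal R_{[j]}$ be the coefficient of $\alpha_1\cdots\alpha_j\beta_{j+1}\cdots\beta_d$ in $\Omega_j$. Comparing coefficients of $\alpha_1\cdots\alpha_j\beta_j\cdots\beta_d$ yields
\begin{equation}\label{koszul}
(1-\mathcal T_j)f_{j-1}-(1-Y_j)f_j\in\sum_{i<j}(1-\mathcal T_i)\mathcal R_{[j]\setminus\{i\}}+\sum_{l>j}(1-Y_l)\mathcal R_{[j]}.
\end{equation}
Define the integers $c_{I,\b\mu}$ by $f_d=\sum c_{I,\b\mu}\b Y^{\b\mu}E_{[d]\setminus I}$.

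Next, for $0\le j\le d$, put
\[
\Phi_j(f):=x^j\sum_{\b n\in\Z^d}\ \sum_{y_{j+1},\dots,y_d}\ \int_{(\epsilon+i\R)^j}f\,dy_1\cdots dy_j.
\]
Here, for $l>j$, the variable $y_l$ runs over the finitely many points of $(\epsilon-1,\epsilon)$ at which $Y_l=1$. For the functions used below, the summand is $e(xQ(\b n)+\b n\cdot\b z)$ times a function of $\b n$ which is supported in $\N_0^d$ and takes finitely many values. So the sum over $\b n$ converges.

Divide \eqref{koszul} by $1-Y_j$ and apply $\Phi_j$. The terms with $l>j$ vanish because $Y_l=1$. The terms with $i<j$ vanish after reindexing $n_i$ and moving the line of $y_i$, because elements of $\mathcal R_{[j]\setminus\{i\}}$ have no pole in $y_i$. The same operation turns $(1-\mathcal T_j)f_{j-1}/(1-Y_j)$ into the difference of the integrals over $\re y_j=\epsilon$ and $\re y_j=\epsilon-1$. Now $f_{j-1}$ has no pole in $y_j$, and all residues of $1/(1-Y_j)$ equal $\frac1{2\pi ix}$. So this difference is $\Phi_{j-1}(f_{j-1})$. Thus $\Phi_{j-1}(f_{j-1})=\Phi_j(f_j)$, and therefore
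\[
\Phi_0(E_\emptyset)=\Phi_d(f_d).
\]

The right-hand side is that of \eqref{law}. On the left, write $\b y=\b n-\b m/x$ with $\b m\in\Z^d$. Each $\b m$ occurs for exactly one $\b n\in\Z^d$. Since $0<\epsilon<\frac1x$, we have $n_l\ge0$ if and only if $m_l\ge0$. At these points $W=e((\b m\cdot\b z-Q(\b m))/x)$. Hence $\Phi_0(E_\emptyset)=\Psi(\frac{\b z}x;-\frac1x)$.
\end{proof}

The next statement is a more precise form of Theorem \ref{T1}.

\begin{theorem}\label{T:cone}
Let $f$ be a cone function coming from \eqref{cone}. If the quadratic part of $P$ is degenerate, then $f\in\mathcal K\mathcal Q^{d-1}$. Otherwise $q^{-c}f\in\mathcal Q^d$, where $c$ is the value of $P$ at its critical point.
\end{theorem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. After splitting $\b n$ into residue classes, we may assume that $P(\b n)=Q(\b n)+\b\mu_0\cdot\b n+\text{const}$, with $Q$ as above and $\b\mu_0\in\Z^d$. The factor $p$ is produced by derivatives in $\b z$, after which we put $\b z=s\b\omega$.

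Suppose that $S\b v=\b0$ with $\b v\in\Z^d\setminus\{\b0\}$. Then $(1-e(\b v\cdot(\b z+\tau\b\mu_0)))\Psi(\b z+\tau\b\mu_0;\tau)$ is the difference of the sums over $\N_0^d$ and $\N_0^d+\b v$. This is a finite signed combination of sums over translates of proper faces. Since $\b v\cdot\b\omega\ne0$, we may divide by the first factor, differentiate, and expand in $s$. The induction hypothesis gives $f\in\mathcal K\mathcal Q^{d-1}$.

Now let $\det S\ne0$. For rational $x>0$, identity \eqref{law} holds for all $\b z$ by continuation. If $Q$ is positive on the punctured orthant, it also holds with $x$ replaced by $\tau\in\HH$. To see this, fix a generic $\b z$ with all $\im z_l>0$. Near a generic point of $\R_{>0}$, both sides are holomorphic for $\tau\in\HH$ and continuous up to the real axis, where they agree. So they agree identically.

Put
\[
\Psi^{(\b\mu)}(\b z;\tau):=\sum_{\b n\in\N_0^d+S^{-1}\b\mu}e(\tau Q(\b n)+\b n\cdot\b z)=e\left(\tau Q^*(\b\mu)+\b z^TS^{-1}\b\mu\right)\Psi(\b z+\tau\b\mu;\tau).
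\]
Then $\Psi^{(\b\mu)}(\b z;\tau+1)=e(Q^*(\b\mu))\Psi^{(\b\mu)}(\b z;\tau)$. For any $\b\mu'\in\Z^d$, applying \eqref{law} at $\b z-\b\mu'$ gives
\begin{equation}\label{top}
\Psi^{(\b\mu')}\left(\tfrac{\b z}\tau;-\tfrac1\tau\right)=C\tau^{\frac d2}e\left(\tfrac{Q^*(\b z)}\tau\right)\sum_{\b\mu}c_{[d],\b\mu}\,e\left(-\b\mu^TS^{-1}\b\mu'\right)\Psi^{(\b\mu)}(\b z;\tau)+\cdots,
\end{equation}
where $C$ is a constant and the dots stand for the terms with $I\ne[d]$.

Let $\mathcal V$ be spanned by the coefficients of $s^m$ in $(\partial_{\b z}^{\b\alpha}\Psi^{(\b\mu)})(s\b\omega;\tau)$. Here $m$ and $|\b\alpha|$ are bounded above, and $\b\mu$ runs over a finite set containing $\b\mu_0$ and all $\b\mu$ in \eqref{top}. The order of the pole in $s$ is bounded, so $\mathcal V$ is finite-dimensional. For large enough bounds it contains $q^{-c}f$.

Differentiate \eqref{top}, put $\b z=s\b\omega$, and compare coefficients. The displayed term contributes an element of $\C[\tau^{\frac12},\tau^{-\frac12}]\mathcal V$. Since $\b v\cdot\b\omega\ne0$ for $\b v\in\Z^d\setminus\{\b0\}$, the derivatives of the $H_I$ restrict to meromorphic functions of $(s,\tau)$. Their Laurent coefficients in $s$ lie in $\mathcal M_+$. By induction, the remaining terms thus contribute an element of $\mathcal M_+\mathcal Q^{d-1}$.

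For the other sign, apply the same argument with $(Q,\tau)$ replaced by $(-Q,-\tau)$, which leaves $\Psi$ unchanged, and enlarge the finite set of $\b\mu$ accordingly.
\end{proof}

\section{A family of $q$-series and their radial limits}

\subsection{The series}
Let $L$ and $D$ be as in Section \ref{S:basis}. Choose integers $m_v\ge0$ such that
\[
B:=L\diag(m_v)\ \text{ is integral},\qquad\tfrac14D^{-1}+\diag\left(m_v^2\right)\ \text{ is positive definite}.
\]
All large and sufficiently divisible $m_v$ have these properties. For $\nu\in\{1,2\}$ define
\begin{align}
\Theta_{\nu,\b a}(q)&:=\sum_{\b j\in\Z^N}\ \sum_{\b\ell\in\b a+2M\Z^N}c^{\sgn(B\b j)}(\b\ell)\,q^{\frac14\b\ell^TM^{-1}\b\ell+\nu|\b j+B^T\b\ell|^2},\label{Theta}\\
Z_{\nu,\b a}(q)&:=(-1)^{N_-}q^{\frac{\tr M-3\sigma}4}\,\frac{\Theta_{\nu,\b a}(q)}{\vartheta(q^\nu)^N}.\label{Znu}
\end{align}
The sign is taken entrywise, with $\sgn(0)=0$.

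The matrix $C:=\frac14D^{-1}+\nu\diag(m_v^2)$ is block diagonal and positive definite. The exponent in \eqref{Theta} equals
\begin{equation}\label{exponent}
\b\ell^TLCL^T\b\ell+2\nu\,\b\ell\cdot B\b j+\nu|\b j|^2.
\end{equation}
On the support of the sum, $\ell_v(B\b j)_v\ge0$ at the nodes by \eqref{coeff}, and $|\ell_v|\le2$ elsewhere. So there \eqref{exponent} is at least
\begin{equation}\label{lower}
c_1\left(|\b\ell|^2+|\b j|^2\right)-c_2\qquad\text{with } c_1>0.
\end{equation}
Hence $\Theta_{\nu,\b a}$ converges for $0<|q|<1$, and for $|q|=e^{-t}$ it grows at most like a power of $\frac1t$. Its exponents lie in a single class modulo $\Z$, and its coefficients lie in $2^{-r}\Z$.

\begin{theorem}\label{T:limit}
Let $x=\frac hk$ be reduced with $h$ odd, and suppose that $\gamma_\nu\ne0$. Let $\tau=x+\frac{it}{2\pi}$. As $t\to0^+$, the function
\[
\mathcal Z_\nu(t):=g_M\,\vartheta(q^\nu)^{-N}\sum_{\b a}\kappa_{\b a}(x)\Theta_{\nu,\b a}(q)
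\]
has an asymptotic expansion in $\C[[t]]$ with constant term $\Sigma(x)$. The expansion does not depend on $\nu$ or on the $m_v$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{A recursion along the tree}
Put $\zeta:=e(\nu x)=\xi^{4\nu}$. Completing the square gives
\begin{equation}\label{gauss}
\zeta^{|\b m|^2}=(k\overline{\gamma_\nu})^{-N}\sum_{\b s\bmod k}\zeta^{-|\b s|^2+2\b s\cdot\b m}\qquad\left(\b m\in\Z^N\right).
\end{equation}
We use this with $\b m=\b j+B^T\b\ell$, multiply by \eqref{kappa}, and replace $\b n$ by $\b n-4\nu B\b s$. Since $B^TMB$ is block diagonal, the result is
\begin{equation}\label{phase}
g_M\kappa_{\b\ell}(x)\,e\left(\tfrac x4\b\ell^TM^{-1}\b\ell\right)\zeta^{|\b j+B^T\b\ell|^2}=\sum_{\b n\bmod 2k}\xi^{-\b n^TM\b n+2\b n\cdot\b\ell}\prod_{\mathcal B}\chi_{\mathcal B}(\b n;\b j_{\mathcal B}).
\end{equation}
The product runs over the blocks, and
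\[
\chi_{\mathcal B}(\b n;\b j):=(k\overline{\gamma_\nu})^{-|\mathcal B|}\sum_{\b s\in(\Z/k\Z)^{\mathcal B}}\zeta^{2\b n^TMB\b s-4\nu\b s^TB^TMB\b s-|\b s|^2+2\b s\cdot\b j}.
\]
This function has three properties.
\begin{enumerate}[label=(\roman*)]
\item By \eqref{support}, it involves only the entries of $\b n$ in $\mathcal B$ and at the parent of the regular vertex of $\mathcal B$.
\item It is invariant under $(\b n,\b j)\mapsto(-\b n,-\b j)$.
\item It is periodic in $\b j$, with mean value $\gamma_\nu^{|\mathcal B|}$ for every $\b n$.
\end{enumerate}
To see (iii), note that only those $\b s$ with $\zeta^{2s_w}=1$ for all $w$ contribute to the mean. For these, the first two terms of the exponent can be dropped. Without them the function is $\zeta^{|\b j|^2}$, by \eqref{gauss}.

Let $\mathcal N_{\mathcal B}$ be the centered Gaussian probability density on $\R^{\mathcal B}$ with covariance $2tC_{\mathcal B}$. For a function $F$ of $\b u\in\C^{\mathcal B}$ define the average
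\[
\langle F\rangle_{\mathcal B}:=\vartheta(q^\nu)^{-|\mathcal B|}\sum_{\b j\in\Z^{\mathcal B}}\chi_{\mathcal B}(\b n;\b j)e^{-\nu t|\b j|^2}\int_{\R^{\mathcal B}}F(\b u)\,\mathcal N_{\mathcal B}(\b y)\,d\b y,\qquad u_w:=iy_w-2\nu tm_wj_w.
\]
By \eqref{thetaas}, this complex measure has bounded total variation as $t\to0^+$. By (iii) and \eqref{poisson}, its moments are, up to $O(t^\infty)$, those obtained by making the $j_w$ independent Gaussians of variance $\frac1{2\nu t}$. The covariance of $\b u$ is then $-2tC_{\mathcal B}+2\nu t\diag(m_w^2)=-\frac t2D_{\mathcal B}^{-1}$. Thus, for every polynomial $F\in\C[\b u]$,
\begin{equation}\label{moments}
\langle F\rangle_{\mathcal B}=\exp\left(-\tfrac t4\,\partial_{\b u}^TD_{\mathcal B}^{-1}\partial_{\b u}\right)F\Big|_{\b u=\b0}+O(t^\infty).
\end{equation}

Put $\b z:=L\b u$. The integral of $e^{\b\ell\cdot\b z}$ against $\prod_{\mathcal B}\mathcal N_{\mathcal B}$ is $\exp(-t\b\ell^TLCL^T\b\ell-2\nu t\,\b\ell\cdot B\b j)$. Moreover $\re\b z=-2\nu tB\b j$, so $c^{\sgn(B\b j)}$ selects the expansion of each $G_v$ which is valid at $|w|=|e^{z_v}|$. From \eqref{exponent} and \eqref{phase} we obtain
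\begin{equation}\label{average}
\mathcal Z_\nu(t)=\sum_{\b n\bmod2k}\xi^{-\b n^TM\b n}\Big\langle\prod_vG_v\left(\xi^{2n_v}e^{z_v}\right)\Big\rangle,
\end{equation}
where we average over all blocks. On the line $\re z_v=0$, the factor $G_v$ is the principal value distribution in $\im z_v$. This is the mean of its boundary values from the two sides.

We evaluate \eqref{average} from the leaves towards the root. Let $v$ be regular with block $\mathcal B$. For $n\bmod 2k$ and $z\in\C$ define recursively
\begin{align}
\phi_w(n;z)&:=G_w\left(\xi^{2n}e^z\right)\prod_{c\text{ regular child of }w}\psi_c(n;z),\label{phi}\\
\psi_v(n;z)&:=\sum_{\b n_{\mathcal B}\bmod2k}\xi^{-\b n_{\mathcal B}^TM_{\mathcal B}\b n_{\mathcal B}+2nn_v}\Big\langle\prod_{w\in\mathcal B}\phi_w(n_w;u_w+\varrho_wz)\Big\rangle_{\mathcal B}.\label{psi}
\end{align}
In \eqref{psi}, $n$ serves as the entry of $\b n$ at the parent of $v$. By (i) and \eqref{markov},
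\begin{equation}\label{root}
\mathcal Z_\nu(t)=\psi_o(0;0).
\end{equation}
To justify the iterated integration, replace each principal value by its Abel means and pass to the limit, using the estimate \eqref{distr} below.

Reverse the signs of all variables attached to $T_v$. We have $G_w(w_0^{-1})=(-1)^{\delta_w}G_w(w_0)$, and $\sum_{w\in T_v}\delta_w$ is odd if $v\ne o$. So (ii) gives the exact identity
\begin{equation}\label{odd}
\psi_v(-n;-z)=-\psi_v(n;z)\qquad(v\ne o).
\end{equation}
The function $G_w(\xi^{2n}e^z)$ can have a pole at $z=0$ only if $k\mid n$. In that case $n\equiv-n\pmod{2k}$, so every factor $\psi_c(n;z)$ in \eqref{phi} is odd in $z$. We now show that these zeros remove the pole.

\subsection{Proof of Theorem \ref{T:limit}}
We consider families $f_t(z)$, for small $t>0$, which are smooth on each vertical line. Write $\partial$ for the derivative in $\im z$. Call $f$ {\it moderate} if for every $a$ there is an $A$ with $\partial^af_t(z)=O(t^{-A}e^{A|\re z|})$ uniformly on $\C$.

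For $\widehat f\in\C[[z,t]]$, let $\widehat f_K$ be its truncation at total degree $K$. We say that $f$ {\it has the expansion} $\widehat f$ if, for all $a,J,R,\lambda\in\N_0$ with $R,\lambda\geq1$ and all sufficiently large $K$,
\[
\partial^a\big(f_t-\widehat f_K\big)=O\left(t^J\right)\quad\text{uniformly for }|z|\le Rt^{\frac13},\ \re z\in\tfrac t\lambda\Z.
\]
Expansions are unique, and they may be added and multiplied.

\begin{lemma}\label{L:divide}
If $f_t$ is odd and has the expansion $\widehat f$, then $f_t/z$ has the expansion $\widehat f/z\in\C[[z,t]]$.
\end{lemma}

\begin{proof}
By uniqueness $\widehat f$ is odd in $z$, and hence so is $E:=f_t-\widehat f_K$. If $\re z\neq0$, then $|z|\ge t/\lambda$. So dividing $E$ by $z$ costs only a fixed power of $t$ in each derivative. If $\re z=0$, we use $E(iy)/y=\int_0^1(\partial E)(isy)\,ds$.
\end{proof}

\begin{lemma}\label{L:exp}
For every regular $v$ and every $n$, the family $\psi_v(n;\cdot)$ is moderate and has an expansion. The expansions are obtained from \eqref{phi} and \eqref{psi} by replacing $\langle\,\cdot\,\rangle_{\mathcal B}$ with the formal operator in \eqref{moments}.
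\end{lemma}

\begin{proof}
Assume the claim for the regular vertices below $v$, and let $w\in\mathcal B$.

On each vertical line, $G_w(\xi^{2n}e^z)$ is a Fourier series with coefficients $O(e^{2|\re z|}(1+|\ell|)^N)$. Hence its pairing with a test function $H$ on that line is
\begin{equation}\label{distr}
O\Big(e^{2|\re z|}\sum_{a\le N+2}\|\partial^aH\|_{L^1}\Big).
\end{equation}
The analogous bound holds for the product of the two factors of a block. In \eqref{psi} the test function is $\mathcal N_{\mathcal B}$ times moderate families. Derivatives in $\im z$ can be moved onto $\mathcal N_{\mathcal B}$, and each costs a power of $t$. Summing over $\b j$ shows that $\psi_v$ is moderate.

Next we show that $\phi_w(n;\cdot)$ is a function near $z=0$ and has an expansion. This is clear if $k\nmid n$ or $\delta_w\le2$. Otherwise $z^{\delta_w-2}G_w(\xi^{2n}e^z)$ is holomorphic near $0$, also when $G_w$ is read as a principal value. By Lemma \ref{L:blocks}, $w$ has at least $\delta_w-2$ regular children. By \eqref{odd} and Lemma \ref{L:divide}, we may divide that many factors $\psi_c$ by $z$. This proves the assertion.

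Now let $|z|\le Rt^{1/3}$ and $\re z\in\frac t\lambda\Z$. In \eqref{psi}, restrict the sum to $|t\b j|\le t^{1/3}$. Also multiply $\mathcal N_{\mathcal B}(\b y)$ by $\upsilon(t^{-1/3}\b y)$, where $\upsilon$ is smooth, compactly supported, and equal to $1$ near $\b0$. On the discarded part, the Gaussian weights supply a factor $\exp(-ct^{-1/3})$ with $c>0$. By \eqref{distr}, this part is $O(t^\infty)$ together with all its derivatives.

On the remaining part, the arguments $u_w+\varrho_wz$ are $O(t^{1/3})$. Their real parts lie in $\frac t{\lambda'}\Z$ for a fixed $\lambda'$, because $\varrho_w\in\Q$. The measure has bounded total variation. So we may replace each $\phi_w$ by a long truncation of its expansion, at the cost $O(t^J)$ in any given derivative. The integrand is now a polynomial. We remove the cutoffs again and apply \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:limit}]
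By \eqref{root} and Lemma \ref{L:exp}, the expansion exists. It is independent of $\nu$ and the $m_v$, since these do not occur in the formal operator in \eqref{moments}.

Let $\psi^0_v(n)$ and $\phi^0_w(n)$ denote the constant terms of the expansions. Then
\begin{equation}\label{constant}
\psi_v^0(n)=\sum_{\b n_{\mathcal B}\bmod 2k}\xi^{-\b n_{\mathcal B}^TM_{\mathcal B}\b n_{\mathcal B}+2nn_v}\prod_{w\in\mathcal B}\phi_w^0(n_w).
\end{equation}
We claim that the terms in which some $n_w$ is divisible by $k$ may be omitted.

Suppose that $k\mid n_w$ and that $w$ has no singular child. Then $w$ has at least $\delta_w-1$ regular children. So the expansion of $\phi_w$ is divisible by $z$, and $\phi_w^0(n_w)=0$.

The only other case is $\mathcal B=\{v,v'\}$ with $k\mid n_v$. Then the power of $\xi$ in \eqref{constant} is even in $n_{v'}$. On the other hand, $v'$ has $\delta_{v'}-1$ regular children, so \eqref{odd} shows that $\phi_{v'}^0$ is odd. Hence the sum over $n_{v'}$ vanishes, which proves the claim.

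For $k\nmid n$ we have $\phi^0_w(n)=G_w(\xi^{2n})\prod_c\psi_c^0(n)$. Unwinding \eqref{constant} now gives $\psi_o^0(0)=\Sigma(x)$.
\end{proof}

\section{The proofs of Theorem \ref{T2} and Theorem \ref{T3}}

\subsection{Proof of Theorem \ref{T2}}
Let $M$ be unimodular. Fix $\b\omega\in\R_{>0}^N$ with entries linearly independent over $\Q$. For $x\in\Q$ and $\im s>0$ put
\[
R(s;x):=\sum_{\b\ell}c^{\b1}(\b\ell)\,e\left(\tfrac x4\b\ell^TM^{-1}\b\ell+s\,\b\omega\cdot\b\ell\right).
\]
If $h$ is odd, then \eqref{kappa} and $\kappa_{\b\ell}=1$ give
\[
R(s;x)=g_M^{-1}\sum_{\b n\bmod 2k}\xi^{-\b n^TM\b n}\prod_vG_v\left(\xi^{2n_v}e(s\omega_v)\right).
\]

We let $s\to0$ by pruning the tree, an idea used by Murakami \cite{Mu1}. For $v\ne o$, let $R_v(n;s)$ be the sum over the variables in $T_v$ when the parent has the value $n$. As in \eqref{odd}, we have $R_v(-n;-s)=-R_v(n;s)$. Suppose that $R_c$ is holomorphic at $s=0$ for all children $c$ of $v$. If $k\mid n_v$, then these factors, at least $\delta_v-1$ in number, all vanish at $s=0$. Since $G_v$ has order $2-\delta_v$ there, the product vanishes at $s=0$. By induction, $R$ is holomorphic at $s=0$ with value $g_M^{-1}\Sigma(x)$. By \eqref{wrt},
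\begin{equation}\label{wrtcone}
2\big(q^{\frac12}-q^{-\frac12}\big)\WRT(x)=(-1)^{N_-}q^{\frac{\tr M-3\sigma}4}R(0;x),\qquad q=e(x).
\end{equation}

For an integral homology sphere, $\WRT$ is a function on $\Q/\Z$ (see \cite{Ha}). If $\b\ell\equiv\b\delta\pmod2$, then $M^{-1}\b\ell-\b1$ is a characteristic vector for $M$, so its square is congruent to $\sigma$ modulo $8$. This gives $\tr M-3\sigma+\b\ell^TM^{-1}\b\ell\equiv2\pmod4$. Thus both sides of \eqref{wrtcone} change sign under $x\mapsto x+1$, and \eqref{wrtcone} holds on all of $\Q$.

Let $U$ be the set of vertices which are not nodes. In $R$, the entry $\ell_v$ is $\pm1$ at a leaf and $0$ at a vertex of degree two. Fix these entries. By \eqref{coeff}, the remaining sum is a cone series of rank $r$, times an exponential in $s$. Its quadratic part is given by the principal submatrix $A$ of $M^{-1}$ on the nodes.

Suppose that $\det A\ne0$. Then $M_U$ is invertible, by Jacobi's identity for complementary minors. The critical value of the exponent is $\frac14\b\ell_U^TM_U^{-1}\b\ell_U$. Each component of $U$ contains at most one leaf of $T$, so this value does not depend on the signs at the leaves. Theorem \ref{T:cone} now gives the claim.

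Suppose that $\det A=0$. Then Theorem \ref{T:cone} shows that the function $f$ in \eqref{wrtcone} lies in $\mathcal K\mathcal Q^{r-1}$. Hence $f(-\frac1x)\in\mathcal M_\pm\mathcal Q^{r-1}$. As $f(x+1)=-f(x)$, Definition \ref{def} holds with $\mathcal V=\C f$.\qed

\subsection{The series $\widehat Z_{\b a}$ and the proof of Theorem \ref{T3}}
Define
\[
X:=\frac{\vartheta(q)}{\vartheta(q)+\vartheta(q^2)},\qquad\mathcal P(X):=\sum_{m=N+1}^{2N+1}\binom{2N+1}{m}X^m(1-X)^{2N+1-m}.
\]
Then $\mathcal P\in X^{N+1}\Z[X]$ and $\mathcal P(X)+\mathcal P(1-X)=1$. With $Z_{\nu,\b a}$ as in \eqref{Znu}, we set
\begin{equation}\label{Zhat}
\widehat Z_{\b a}(q):=\mathcal P(X)\,Z_{1,\b a}(q)+\mathcal P(1-X)\,Z_{2,\b a}(q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
The series $\frac12(\vartheta(q)+\vartheta(q^2))$ is integral with constant term $1$, so $X\in\frac12\Z[[q]]$. This gives the integrality, with $c=r+2N+1$. Convergence follows from \eqref{lower} and Lemma \ref{L:theta} a).

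a) Put $S_\nu:=\sum_{\b a}\kappa_{\b a}(x)Z_{\nu,\b a}(q)$. If $\gamma_\nu\ne0$, then $S_\nu$ has the required limit by Theorem \ref{T:limit} and \eqref{wrt}. By \eqref{thetaas} and Lemma \ref{L:theta} b), the function $\sqrt t\,(\vartheta(q)+\vartheta(q^2))$ has a non-zero limit. In particular $X$ is bounded, and $\gamma_1$ and $\gamma_2$ are not both zero.

If $\gamma_1\gamma_2\ne0$, then $S_1$ and $S_2$ have the same expansion. So $\mathcal P(X)S_1+\mathcal P(1-X)S_2$ has this expansion as well.

If $\gamma_1=0$, then $\vartheta(q)$ and $X$ are $O(t^\infty)$. The factor $X^{N+1}$ of $\mathcal P(X)$ cancels the denominator $\vartheta(q)^N$ of $S_1$ and leaves one factor $\vartheta(q)$. Since $\Theta_{1,\b a}$ grows at most like a power of $\frac1t$, we get $\mathcal P(X)S_1=O(t^\infty)$. Also $\mathcal P(1-X)=1+O(t^\infty)$, so the sum has the same expansion as $S_2$. The case $\gamma_2=0$ is symmetric.

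Finally, $x=\frac1k$ is never excluded, and \eqref{recip} turns the limit formula into \eqref{conj}.

b) In \eqref{Theta}, fix $\ell_v$ at the vertices which are not nodes, and fix the signs of $\ell_v$ and $(B\b j)_v$ at the nodes. The remaining range of summation is a subset of $\Z^{N+r}$ defined by finitely many linear inequalities and congruences. On it the coefficient is a polynomial, by \eqref{coeff}. Any such set is a finite disjoint union of sets $\b v_0+\N_0\b v_1+\dots+\N_0\b v_d$ with $\b v_1,\dots,\b v_d$ linearly independent \cite{ES}. By \eqref{lower}, the quadratic part of the exponent is positive on each of the corresponding cones.

Hence $\Theta_{\nu,\b a}$ is a finite sum of cone functions on $\HH$ of rank at most $N+r$. By Theorem \ref{T1} it lies in $\mathcal K\mathcal Q^{N+r}$. Apart from a power of $q$, the other factors in \eqref{Zhat} are weakly holomorphic modular forms for $\Gamma_1(8)$. Multiplication by these preserves $\mathcal K\mathcal Q^{N+r}$.

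c) If $M$ is positive definite, then so is $D$, and we may take $B=0$. The sum over $\b j$ in \eqref{Theta} is then $\vartheta(q^\nu)^N$. Thus $Z_{1,\b a}$ and $Z_{2,\b a}$ both equal \eqref{classical}, and so does $\widehat Z_{\b a}$.
\end{proof}

\section*{Appendix: Two examples}

\noindent{\bf 1.} Consider the star with central weight $1$ and leaves of weights $2,3,5$. It describes the Poincar\'e sphere with the orientation opposite to that of the singularity link. Take the center as root. Then
\[
\b\lambda_o=\left(1,\tfrac12,\tfrac13,\tfrac15\right),\qquad D=\diag\left(-\tfrac1{30},2,3,5\right).
\]
We may choose $m_o=30$ and $m_v=0$ at the leaves. Define $\chi$ by
\[
\sum_n\chi(n)w^n=\frac{w^{30}\left(w^{15}-w^{-15}\right)\left(w^{10}-w^{-10}\right)\left(w^{6}-w^{-6}\right)}{1-w^{60}}\qquad(|w|<1).
\]
Then \eqref{Znu} becomes
\[
Z_\nu(q)=\frac{q^{\frac{181}{120}}}{\vartheta(q^\nu)}\sum_n\chi(n)\,q^{-\frac{n^2}{120}}\Big(q^{\nu n^2}+2\sum_{j>n}q^{\nu j^2}\Big).
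\]
This is the false theta function of \cite{LZ} with $q$ inverted, made convergent by tails of a theta function as in \cite{CFS,Pa}.

\medskip
\noindent{\bf 2.} Consider the ${\tt H}$-graph $M(2,3,2,0,-2,-3)$ in the notation of \cite{BMM}. It has determinant $-1$ and signature $(3,3)$. The submatrix of $M^{-1}$ on the two nodes is $-\left(\begin{smallmatrix}30&36\\36&42\end{smallmatrix}\right)$. This matrix is indefinite with negative diagonal, so the sum \eqref{classical} diverges on every quadrant. Taking the fourth vertex as root, we find
\begin{gather*}
\b\lambda_3=\left(\tfrac12,\tfrac13,1,0,0,0\right),\qquad\b\lambda_4=\left(\tfrac37,\tfrac27,\tfrac67,1,-\tfrac12,-\tfrac13\right),\\
D=\diag\left(2,3,\tfrac76,-\tfrac1{42},-2,-3\right).
\end{gather*}
Theorem \ref{T3} applies with $(m_v)=(0,0,0,42,1,1)$. By Theorem \ref{T2}, the WRT invariant has depth at most two.

\end{document}
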